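\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,xcolor,mdframed}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=gray!15,hidealllines=true]\begin{mdresult}}{\end{mdresult}\end{mdframed}}
\newenvironment{tbox}{\begin{mdframed}[skipabove=8pt,skipbelow=8pt]}{\end{mdframed}}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\title{Near-Linear Certificates for Depth-First Search\\ in Undirected Graphs}
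\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $n$-vertex undirected graph has a \textbf{near-linear} size certificate for depth-first search (DFS). This is a subgraph with $O(n\log^5 n)$ edges, together with instructions for traversing it, from which one can compute a DFS tree of the graph after \textbf{any number} of vertices and edges are added, starting from any root. With $O(kn\log^5 n)$ edges, the certificate also withstands $k$ vertex or edge failures.

\medskip
This determines, up to polylogarithmic factors, the one-way communication complexity of computing a DFS tree and the space complexity of fault-tolerant DFS. The best previous one-way protocol used $O(n^{3/2}\log n)$ bits, and previous fault-tolerant data structures stored the entire graph.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

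A \emph{certificate} for a graph problem is a sparse subgraph that can stand in for the input, even after new edges are added or a few old ones are lost. Certificates underlie many streaming algorithms, communication protocols and fault-tolerant data structures. For most kinds of spanning trees we know whether small certificates exist:
\begin{itemize}[label=$-$,leftmargin=20pt]
\item An \emph{arbitrary} spanning tree is cheap. A spanning forest is a certificate under insertions, and $O(kn)$ edges are enough to tolerate $k$ failures as well~\cite{NI92,EGIN97}.
\item A \emph{breadth-first} search tree is expensive: under insertions, any summary needs $\Omega(n^2)$ bits~\cite{FKMSZ08}. The same holds for a depth-first search tree of a \emph{directed} graph, since it reveals the vertices reachable from the root~\cite{HRR98}.
\end{itemize}

Depth-first search in undirected graphs has resisted this classification. A DFS tree must leave no edge between two of its branches, so a summary has to vouch for every edge that it omits. Moreover, one new edge can change where the search enters a dense part of the graph, and thereby the order in which all of that part is visited.

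The problem has been studied mostly in the streaming model, where its status has repeatedly been raised as open~\cite{FHLT15,KM19,CFHT20,CTY26}. Khan and Mehta~\cite{KM19} obtained the first trade-off between passes and space, and Chang, Farach-Colton, Hsu and Tsai~\cite{CFHT20} reached $\Ot(\sqrt n)$ passes with $\Ot(n):=n\cdot\mathrm{polylog}(n)$ space. Very recently, Cheung, Tsai and Yen~\cite{CTY26} gave a single-pass algorithm with $O(n^{3/2}\log n)$ bits for insertion-only streams, and showed that $\Omega(n^2)$ bits are needed when edges can be deleted freely. This leaves a polynomial gap even for the most basic question: if we may inspect a graph at leisure, how much of it must we remember in order to run DFS on it after it has changed?

\subsection{Our Contributions}\label{sec:results}

We answer this question up to polylogarithmic factors: DFS is as cheap as connectivity. Both results below follow from a single deterministic construction (Theorem~\ref{thm:main}).

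\paragraph{One-way communication.} Our first result is about insertions.

\begin{result}[Formalized in Theorem~\ref{thm:oneway}]\label{res:oneway}
Suppose that the edges of an $n$-vertex undirected graph are split arbitrarily between Alice and Bob. There is a deterministic protocol in which Alice sends one message of $O(n\log^6 n)$ bits, and Bob outputs a DFS tree of the graph from a root of his choice.
\end{result}

Any protocol needs $\Omega(n\log n)$ bits. The best previous upper bound that we know of is $O(n^{3/2}\log n)$, obtained by simulating the algorithm of~\cite{CTY26}. Reductions from two-player one-way communication are the standard source of single-pass lower bounds, and Result~\ref{res:oneway} shows that no such reduction can rule out an $\Ot(n)$-space algorithm for DFS in insertion-only streams.

The construction has a consequence even when Bob holds no edges. Every connected graph has a subgraph with $O(n\log^5 n)$ edges that contains a DFS tree of the whole graph for \emph{every} root. In contrast, the only subgraph that contains a BFS tree for every root is the graph itself.

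\paragraph{Fault tolerance.} Our second result allows deletions as well.

\begin{result}[Formalized in Theorem~\ref{thm:ft}]\label{res:ft}
For every $n$-vertex undirected graph and every $k\ge1$, there is a data structure of $O(kn\log^5 n)$ words that reports a DFS forest after any $k$ vertex or edge failures and any number of insertions. The query time is linear in the size of the data structure and the query. For $k<n/2$, the space is optimal up to polylogarithmic factors.
\end{result}

Fault-tolerant DFS in undirected graphs was first obtained by Baswana, Chaudhury, Choudhary and Khan~\cite{BCCK19}, with query time $O(nk\log^4 n)$. Later work improved the query time and the space overhead~\cite{NS17,BGT19}. All of these structures keep every edge of the graph, so their size can be quadratic already for $k=1$. Connectivity certificates of size $O(kn)$ were known to determine the top $k$ levels of a DFS tree~\cite{CFHT20}. Result~\ref{res:ft} recovers all levels, after $k$ failures, at polylogarithmic extra cost. For BFS, a single root and a single failure can already force a subgraph to have $\Omega(n^{3/2})$ edges~\cite{PP13}.

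\subsection{Our Techniques}\label{sec:techniques}

We start from the approach of~\cite{CTY26}. They extract disjoint \emph{ladders} from the graph. Wherever the search enters a ladder, it can traverse the whole ladder at once in an almost fixed order. An outside vertex therefore needs to remember only two of its neighbors in each ladder, namely those that may be visited last. We use the same principle, and Lemma~\ref{lem:decode} adapts their argument to failures. Two obstacles stop ladders at $n^{3/2}$. First, ladders contain $4$-cycles, so a graph with $\Theta(n^{3/2})$ edges may have none. Second, a single vertex may have neighbors in very many ladders.

To get around the first obstacle, we replace a ladder by a path with a few \emph{guards}. A guard is a connected set that contains a neighbor of every vertex of the path, so it lets the search make one jump between any two of these vertices. (Disjoint connected dominating sets were studied as a form of vertex connectivity in~\cite{CGK14}.) We cannot predict which guard vertices the search will use, and we do not try to: we store \emph{all} edges incident on guards. This is affordable because we handle vertices in decreasing order of degree. When the maximum degree is $\Delta$, we cover at least half of the high-degree vertices, or reduce their degree, using paths whose guards have only $\Ot(n/\Delta)$ vertices in total. The paths are path separators, as in the parallel DFS algorithm of Aggarwal and Anderson~\cite{AA88}.

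To get around the second obstacle, we join guarded paths into longer \emph{tracks}. A vertex with neighbors on two paths provides a link between them. Once a set of paths is spanned by a few edge-disjoint trees of links, the search can visit all of them in a fixed order, wherever it starts. We add links greedily, but each path can support only a few. We therefore collect the overloaded paths and repeat the process on them, much as in the low-degree hierarchy of Duan and Pettie~\cite{DP20}. Their number halves each time. In the end, each vertex has to remember neighbors in only $O(\log n)$ of these tracks.

\begin{remark*}[\textbf{More than two players?}]
We do not obtain a single-pass streaming algorithm with $\Ot(n)$ space, and that question remains open. Our construction reads the graph repeatedly and chooses the guards according to the degrees. A decoder can handle any later edges, but those edges may give the guards very high degree, and we do not know how to compress the result a second time.
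\end{remark*}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Graphs are simple and undirected unless we call them multigraphs. Throughout, $n\ge2$ is the number of vertices of the input, $k\ge0$ is the number of failures, and a word has $O(\log n)$ bits. Logarithms are in base two, and $L:=\lfloor\log n\rfloor+1$, so that $2^L>n$. We write $G[W]$ for the subgraph induced by $W$, and $G-F$ for the graph obtained by deleting a set $F$ of vertices and edges. Short proofs of the facts in this section are in Appendix~\ref{app:facts}.

\subsection{DFS Forests and Certificates}\label{sec:dfs}

Two vertices of a rooted forest are \emph{comparable} if one is an ancestor of the other. A \emph{DFS forest} of a graph is a rooted spanning forest in which the endpoints of every edge of the graph are comparable. Depth-first search produces such a forest no matter which undiscovered neighbor it picks at each step.

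\begin{definition}\label{def:cert}
A \textbf{query} to $G=(V,E)$ consists of a set $F\subseteq V\cup E$ of at most $k$ failures, an arbitrary graph $G'$ on surviving and new vertices, and a vertex $r$ of $G^\star:=(G-F)\cup G'$.

A \textbf{$k$-certificate} of $G$ is a spanning subgraph $H$ of $G$ with some auxiliary data. Given only the certificate and a query, one must be able to compute a DFS forest of $G^\star$ that has $r$ as a root and lies in $(H-F)\cup G'$.
\end{definition}

\subsection{Separators and Dominating Sets}\label{sec:sep}

A \emph{connected dominating set} of a connected graph is a nonempty set $R$ that induces a connected subgraph and contains a neighbor of every vertex outside $R$.

\begin{fact}\label{fact:sep}
Every connected graph $Y$ has a nonempty path whose deletion leaves components with at most $|V(Y)|/2$ vertices each. Such a path can be found in polynomial time.
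\end{fact}

\begin{fact}[cf.~\cite{Lov75}]\label{fact:cds}
Suppose that a graph on at most $n$ vertices has nonnegative vertex weights of total at most $\omega$, and that the neighbors of each vertex have total weight at least $1$. Then the graph has at most $\omega$ components. Moreover, one can find in polynomial time a set of at most $3\omega(1+\ln n)$ vertices that meets each component in a connected dominating set.
\end{fact}

\subsection{Edge-Disjoint Spanning Trees}\label{sec:trees}

\begin{proposition}[\cite{NW64,Edm65}]\label{prop:nw}
The edges of a loopless multigraph can be partitioned into $\tau$ forests if and only if every nonempty set $S$ of nodes spans at most $\tau(|S|-1)$ edges. One can test this condition in polynomial time. One can also find $\tau$ edge-disjoint spanning trees in polynomial time whenever they exist.
\end{proposition}

A nonempty set $S$ of nodes of a multigraph is \emph{$\tau$-rich} if the edges with both ends in $S$ contain $\tau$ edge-disjoint spanning trees of $S$. Every singleton is $\tau$-rich.

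\begin{fact}\label{fact:union}
The union of two intersecting $\tau$-rich sets is $\tau$-rich.
\end{fact}

\begin{fact}[\cite{Jae79}]\label{fact:tour}
The union of two edge-disjoint spanning trees contains a closed walk that visits every node and repeats no edge.
\end{fact}

\section{Tracks and the Decoding Algorithm}\label{sec:tracks}

We first isolate the property that makes it safe to forget edges.

\begin{definition}\label{def:track}
A \textbf{track} in $G$ consists of a subgraph $K$, called its \textbf{frame}, and a sequence $Q$ of distinct vertices of $K$, called its \textbf{core}, with the following property. For every set $F$ of at most $k$ failures, there is a set $S_F$ with $Q\setminus F\subseteq S_F\subseteq V(K)\setminus F$ such that every $x\in S_F$ is the start of a path in $K[S_F]-F$ that
\begin{enumerate}[label=$(\roman*)$]
\item contains all vertices of $Q\setminus F$, and
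\item visits those other than $x$ in the order of $Q$.
\end{enumerate}
We call this path a \textbf{route} from $x$.
\end{definition}

\begin{lemma}\label{lem:decode}
Let $H$ be a spanning subgraph of $G$ that contains the frames of a family of tracks, and suppose that these frames are vertex-disjoint. Suppose also that every edge of $G$ outside $H$ can be written as $\{v,z\}$, where $z$ lies in the core $Q$ of a track and $H$ has edges from $v$ to $k+2$ vertices of $Q$ that come after $z$. Then $H$, together with the tracks, is a $k$-certificate of $G$.
\end{lemma}

\begin{proof}
Given a query, we run depth-first search on $H^\star:=(H-F)\cup G'$, starting at $r$, with one extra rule. When the search first discovers a vertex $x$ in the set $S_F$ of some track, it immediately follows a route from $x$.

This is a legal run. The route lies in $S_F$, and no other vertex of $S_F$ has been discovered yet. Also, the route avoids all other frames, so the rule is never invoked in the middle of a route. The output is thus a DFS forest of $H^\star$ in which each route that was followed is a downward path.

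It remains to check an edge $\{v,z\}$ of $G-F$ that is not in $H$, written as in the statement. Since $z\in Q\setminus F\subseteq S_F$, the search follows a route of this track, say from $x$. Consider the $k+2$ edges of $H$ from $v$ to vertices after $z$. As $v$ survives, each failure destroys at most one of them, and at most one of them leads to $x$. Hence one of them, $\{v,y\}$, survives and has $y\neq x$.

The route visits $z$ before $y$, either because $z=x$ or because it follows the order of $Q$. So $z$ is an ancestor of $y$. The vertices $v$ and $y$ are comparable because $\{v,y\}$ is an edge of $H^\star$. If $v$ is a descendant of $y$, it is a descendant of $z$. Otherwise, $v$ and $z$ are both ancestors of $y$. In both cases they are comparable.
\end{proof}

\section{Covering High-Degree Vertices by Guarded Paths}\label{sec:cover}

Our tracks are assembled from the following objects.

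\begin{definition}\label{def:guard}
An \textbf{$f$-guarded path} $B$ consists of a nonempty path $P(B)$ with a fixed direction and $f$ vertex sets called \textbf{guards}. The guards are disjoint from each other and from $P(B)$. Each guard induces a connected subgraph and contains a neighbor of every vertex of $P(B)$.
\end{definition}

We say that a vertex is \emph{on} $B$ if it belongs to $P(B)$. Two guarded paths are \emph{disjoint} if they share no vertex, counting the guards.

\begin{theorem}\label{thm:cover}
Let $G$ have at most $n$ vertices and maximum degree at most $\Delta$. Suppose that the set $T$ of vertices of degree more than $\Delta/2$ is nonempty. For any $f\ge1$, one can find in time $\mathrm{poly}(n,f)$ a family $\cB$ of disjoint $f$-guarded paths, and a set $Z$ that contains all guards and no vertex of the paths, such that:
\begin{enumerate}[label=$(\roman*)$]
\item $|\cB|\le 32L\cdot n/\Delta$;
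\item $|Z|=O(f\log^2 n\cdot n/\Delta)$;
\item after $Z$ and all the paths are deleted, at most $|T|/2$ vertices have degree more than $\Delta/2$.
\end{enumerate}
\end{theorem}

\subsection{The Construction}

Let $G_T$ be the spanning subgraph of $G$ formed by the edges with an endpoint in $T$, and let
\[
d:=\frac{|T|\cdot\Delta}{n}.
\]
We maintain a working set $W$ of vertices. A vertex $u\in W$ is \emph{weak} if its degree in $G_T[W]$ is less than $\Delta/16$ when $u\in T$, or less than $d/16$ when $u\notin T$. To \emph{clean} $W$, we repeatedly \emph{drop} a weak vertex from $W$ until there is none. A dropped vertex is not deleted from $G$.

\begin{claim}\label{clm:clean}
After cleaning, $G_T[W]$ has at most $32n/\Delta$ components. Moreover, one can find a set of at most $96(1+\ln n)\cdot n/\Delta$ vertices that meets each component in a connected dominating set.
\end{claim}

\begin{proof}
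Give every vertex of $W$ weight $16/\Delta$, and give every vertex of $W\cap T$ an additional weight $16/d$. The total is at most $16n/\Delta+16|T|/d=32n/\Delta$.

A vertex of $W\cap T$ has at least $\Delta/16$ neighbors in $G_T[W]$. A vertex of $W\setminus T$ has at least $d/16$, and all of them lie in $T$. In both cases the neighbors weigh at least $1$, so Fact~\ref{fact:cds} applies.
\end{proof}

\begin{tbox}
\textbf{Procedure} \textsf{Cover}. Start with $W=V(G)$ and with $Z$ and $\cB$ empty. Run $L$ \emph{phases}, each consisting of the following steps.
\begin{enumerate}[label=$(\arabic*)$]
\item Clean $W$. Call the components of $G_T[W]$ the \emph{regions} of this phase.
\item For $j=1,\ldots,f$: clean $W$, let $R_j$ be the set given by Claim~\ref{clm:clean}, and move $R_j$ from $W$ to $Z$.
\item For each region $X$ that still meets $W$:
\begin{enumerate}[label=$(\alph*)$]
\item Let $Y$ be a largest component of $G_T[X\cap W]$, and let $P$ be the path of Fact~\ref{fact:sep} in $Y$.
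\item For each $j$, let $X_j$ be the component of $G_T[W]$ that contained $Y$ when $R_j$ was chosen.
\item Add $P$ to $\cB$, with guards $R_1\cap X_1,\ldots,R_f\cap X_f$, and remove $P$ from $W$.
\end{enumerate}
\end{enumerate}
\end{tbox}

\subsection{Proof of Theorem~\ref{thm:cover}}

The set $W$ only shrinks, so the component $X_j$ exists and satisfies $Y\subseteq X_j\subseteq X$. The set $R_j\cap X_j$ is a connected dominating set of $X_j$ that is disjoint from $Y$, and so it is a guard for $P$. Different regions of a phase are disjoint, and every vertex used in a guard or a path leaves $W$ for good. Hence $\cB$ is a family of disjoint $f$-guarded paths.

Each region contributes at most one path, so Claim~\ref{clm:clean} gives part~$(i)$. The set $Z$ is the union of $Lf$ sets from the same claim, which gives part~$(ii)$. For part~$(iii)$, we first show that the procedure exhausts $W$.

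\begin{claim}\label{clm:empty}
The set $W$ is empty after the last phase.
\end{claim}

\begin{proof}
Consider a region $X$ at the start of step~$(3)$. Every component of $G_T[X\cap W]$ other than the largest one has at most $|X|/2$ vertices. After $P$ is removed, the same holds for the remaining parts of the largest one. Thus each phase at least halves the maximum size of a component of $G_T[W]$. After $L$ phases this size is at most $n/2^L<1$.
\end{proof}

Now consider an edge of $G_T$ that survives the deletion of $Z$ and the paths. By Claim~\ref{clm:empty}, both of its endpoints were dropped. Charge the edge to the endpoint that was dropped first. The edge was in $G_T[W]$ at that moment, so a vertex of $T$ is charged less than $\Delta/16$ times and any other vertex less than $d/16$ times. The number of surviving edges of $G_T$ is therefore at most
\[
|T|\cdot\frac{\Delta}{16}+n\cdot\frac d{16}=\frac{|T|\cdot\Delta}{8}.
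\]
The remaining degrees of the vertices of $T$ sum to at most $|T|\Delta/4$, so at most $|T|/2$ of them exceed $\Delta/2$. Vertices outside $T$ had degree at most $\Delta/2$ to begin with. This proves part~$(iii)$. \qed

\section{Linking Guarded Paths into Tracks}\label{sec:link}

For the rest of the paper, we fix the parameters
\begin{equation}\label{eq:params}
\tau:=k+4,\qquad \lambda:=7\tau L,\qquad f:=2\lambda+2k+2 .
\end{equation}
Here $\tau$ is a number of spanning trees, $\lambda$ will bound the number of vertices that one path gives up to links, and $f=O((k+1)\log n)$ is the number of guards.

\begin{theorem}\label{thm:link}
Let $\cB$ be a family of disjoint $f$-guarded paths in a graph $G$ on at most $n$ vertices. Let $Z$ contain all guards and no vertex of the paths. One can find in time $\mathrm{poly}(n,k)$ a set $\Lambda\subseteq V(G)\setminus Z$ and a family of tracks such that:
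\begin{enumerate}[label=$(\roman*)$]
\item $|\Lambda|\le6\tau|\cB|$;
\item the frames are vertex-disjoint, they use only vertices of $Z$, $\Lambda$ and the paths, and each of their edges is a path edge or has an endpoint in $Z\cup\Lambda$;
\item the cores partition the vertices of the paths outside $\Lambda$;
\item each vertex $v$ has a list $A(v)$ of at most $L$ tracks, such that every edge of $G-Z-\Lambda$ with an endpoint in a core can be written as $\{v,z\}$ with $z$ in the core of a track in $A(v)$.
\end{enumerate}
\end{theorem}

We first group the guarded paths into clusters, and then turn each cluster into a track.

\subsection{Part One: Choosing the Links}\label{sec:links}

A \emph{link} is a two-edge path $(x,v,x')$ in $G-Z$ whose \emph{ends} $x$ and $x'$ are on two different members of $\cB$. The middle vertex $v$ may or may not be on a member of $\cB$. We view a set of links as a multigraph with node set $\cB$, in which each link joins the two members that carry its ends.

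\begin{tbox}
\textbf{Procedure} \textsf{Link}. Let $\cB_0:=\cB$. For $i=0,1,\ldots$, as long as $\cB_i$ is nonempty, run \emph{level} $i$.
\begin{enumerate}[label=$(\arabic*)$]
\item The following notions refer to the links chosen so far.
\begin{itemize}[label=$-$]
\item A member of $\cB$ is \emph{full} if at least $6\tau$ vertices on it belong to links of level $i$.
\item A vertex of $G-Z$ is \emph{available} if it belongs to no link of any level and is not on a full member.
\item Two members of $\cB_i$ are \emph{tied} if some set that is $\tau$-rich in the links of level $i$ contains both.
\end{itemize}
\item While there is a link made of three available vertices, whose ends are on two members of $\cB_i$ that are not tied, choose it as a link of level $i$.
\item Let $\cB_{i+1}$ be the set of members of $\cB$ that are full at the end of level $i$.
\end{enumerate}
\end{tbox}

Note that $\cB_{i+1}$ need not be a subset of $\cB_i$, since a member can become full by supplying middle vertices. The chosen links are vertex-disjoint. Let $\Lambda$ be the set of their vertices.

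\begin{claim}\label{clm:sparse}
Level $i$ chooses at most $\tau(|\cB_i|-1)$ links.
\end{claim}

\begin{proof}
We show that every nonempty $S\subseteq\cB_i$ always spans at most $\tau(|S|-1)$ links of level $i$. Suppose that a new link between $B$ and $B'$ is the first to violate this, for some set $S$. Then $S$ contains $B$ and $B'$, and it spanned exactly $\tau(|S|-1)$ links just before. By Proposition~\ref{prop:nw}, those links split into $\tau$ forests, and by their number each forest is a spanning tree of $S$. So $B$ and $B'$ were tied, and the link could not have been chosen.
\end{proof}

Conversely, a link between two tied members would violate the condition of Proposition~\ref{prop:nw}. Ties can therefore be tested in polynomial time.

\begin{claim}\label{clm:levels}
There are at most $L$ levels, $|\Lambda|\le6\tau|\cB|$, and each path contains at most $\lambda$ vertices of $\Lambda$.
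\end{claim}

\begin{proof}
By Claim~\ref{clm:sparse}, the links of level $i$ have fewer than $3\tau|\cB_i|$ vertices. Each full member has at least $6\tau$ of them, so $|\cB_{i+1}|\le|\cB_i|/2$. Since $|\cB|\le n<2^L$, there are at most $L$ levels, and $|\Lambda|\le3\tau\sum_i|\cB_i|\le6\tau|\cB|$.

A link has at most two vertices on any one path, and a full member receives no further vertices in that level. Hence each level places at most $6\tau+1\le7\tau$ vertices of $\Lambda$ on each path.
\end{proof}

Consider the equivalence relation on $\cB$ generated by the ties at the ends of all levels, and call its classes \emph{clusters}. A cluster is either a singleton or a union of $\tau$-rich sets that are connected through their intersections. By Fact~\ref{fact:union}, every cluster is $\tau$-rich in the multigraph of all chosen links.

\begin{claim}\label{clm:lists}
Each vertex $v$ has a list $A(v)$ of at most $L$ clusters, such that every edge of $G-Z-\Lambda$ with an endpoint on a path can be written as $\{v,z\}$ with $z$ on a member of a cluster in $A(v)$.
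\end{claim}

\begin{proof}
Consider the end of level $i$ and an available vertex $v$. If $v$ has available neighbors on two different members of $\cB_i$, then these members are tied, as otherwise step~$(2)$ would continue. So all available neighbors of $v$ on members of $\cB_i$ belong to a single cluster. If there is such a neighbor, we add this cluster to $A(v)$. Each level adds at most one cluster to each list.

Now take an edge as in the statement. Let $i$ be the largest index for which one of its endpoints is on a member of $\cB_i$. Call this endpoint $z$ and the other one $v$. By the choice of $i$, neither endpoint is on a member of $\cB_{i+1}$, and by assumption neither is in $\Lambda$. Both are thus available at the end of level $i$, and the cluster of $z$ is added to $A(v)$.
\end{proof}

\subsection{Part Two: Routing Through a Cluster}\label{sec:route}

Fix a cluster $\cC$ and $\tau$ edge-disjoint spanning trees $\cT_1,\ldots,\cT_\tau$ of $\cC$ made of links. By Fact~\ref{fact:tour}, $\cT_1\cup\cT_2$ contains a closed walk that visits all members of $\cC$ and repeats no link. Fix such a walk, call it the \emph{tour}, and let $B^\star$ be the member where it starts. The other $k+2$ trees are \emph{spare}. If $\cC$ is a singleton, the trees and the tour have no links.

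\begin{tbox}
\textbf{The track of $\cC$.} The \emph{core} $Q$ consists of the vertices outside $\Lambda$ on the members of $\cC$. Members are ordered by their first visit in the tour, and the vertices on one member are ordered along its path. The \emph{frame} consists of:
\begin{enumerate}[label=$(\roman*)$]
\item the core, with the path edges that join two core vertices;
\item the links of $\cT_1,\ldots,\cT_\tau$;
\item each guard $R$ of each $B\in\cC$, with a spanning tree of $R$ and one edge from $R$ to each vertex on $B$ that is in the core or is an end of a link in~$(ii)$. We call these the edges of $R$.
\end{enumerate}
\end{tbox}

\begin{lemma}\label{lem:route}
This core and frame form a track.
\end{lemma}

\begin{proof}
Fix a set $F$ of at most $k$ failures. Call a guard or a link of the frame \emph{damaged} if one of its vertices or edges is in $F$. At most $k$ guards and at most $k$ links are damaged. Let $S_F$ consist of $Q\setminus F$ and the vertices of the undamaged guards and links. We fix $x\in S_F$ and build a route from $x$ in three steps.

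\paragraph{Step 1: a walk on the members.} If $x$ is a core vertex on a member, or lies in a guard of a member, let $B_0$ be that member. Otherwise $x$ lies in an undamaged link. In this case, let $x_0$ be an end of the link closest to $x$, and let $B_0$ be the member that carries $x_0$.

Call a link of the frame \emph{blocked} if it is damaged or contains $x$. There are at most $k+1$ blocked links. Suppose that $a$ of them are in the tour. Then at most $k+1-a$ spare trees contain a blocked link, so at least $a+1$ spare trees contain none.

We use one of these trees to walk from $B_0$ to $B^\star$. We then follow the tour, and replace each of its $a$ blocked links by the path between the same two members in a separate one of these trees. The resulting walk uses no blocked link and repeats no link.

\paragraph{Step 2: a sequence of disjoint pieces.} For $B\in\cC$, delete from $P(B)$ the vertices of $\Lambda$, the failures, and $x$. Call the remaining subpaths the \emph{segments} of $B$. By Claim~\ref{clm:levels}, there are at most $\lambda+k+2$ of them.

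We now list a sequence of paths in the frame, called \emph{pieces}. If $x$ is in the core, the initial piece is $x$ alone. If $x$ is in a link, it is the part of that link from $x$ to $x_0$. If $x$ is in a guard, there is no initial piece. Next come the links of the walk of Step~1, in order and in the direction of travel. Finally, for each $B\in\cC$, we insert the segments of $B$, in their order along $P(B)$, at the position of the walk that corresponds to the first visit of the tour to $B$.

The pieces are vertex-disjoint, lie in $S_F$, and avoid $F$. They contain all of $Q\setminus F$, and they list the core vertices other than $x$ in the order of $Q$. Furthermore, the last vertex of each piece and the first vertex of the next one are on the same member of $\cC$.

\paragraph{Step 3: joining the pieces.} Suppose that a piece ends at $u$ and the next one starts at $u'$, both on $B$. Take an undamaged guard $R$ of $B$ that has not been used yet. The edges of $R$ contain a path from $u$ to $u'$ whose inner vertices lie in $R$, and we use it to join the two pieces.

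If $x$ lies in a guard of $B_0$, we begin by walking from $x$ through that guard to the first vertex of the first piece, which is on $B_0$. This counts as a join and uses up that guard. (If there is no piece at all, the route is just $x$.)

It remains to check that we have enough guards. Each join at $B$ leads to a different vertex on $B$, which is either in $\Lambda$ or is the first vertex of a segment. So there are at most $\lambda+(\lambda+k+2)$ joins at $B$. By~\eqref{eq:params}, $B$ has at least $f-k=2\lambda+k+2$ undamaged guards, which is enough.

The guards are disjoint from each other and from the pieces, so the result is a path. By Step~2, it is a route from $x$.
\end{proof}

Once the trees and the tour are stored, the set $S_F$ and a route can be computed in time linear in the size of the frame and of this stored data.

\subsection{Concluding the Proof of Theorem~\ref{thm:link}}

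We take one track for each cluster, as in Lemma~\ref{lem:route}. Part~$(i)$ is in Claim~\ref{clm:levels}, part~$(iii)$ holds by the definition of the cores, and part~$(iv)$ is Claim~\ref{clm:lists}.

For part~$(ii)$, note that the guards lie in $Z$, the links lie in $\Lambda$, and the cores avoid both sets. Each guard and each core vertex belongs to one cluster. The links are vertex-disjoint, and each one is in the trees of at most one cluster. Hence the frames are vertex-disjoint. Finally, every edge of a guard has an endpoint in $Z$, and every edge of a link has its endpoints in $\Lambda$. \qed

\section{The Certificate and Its Applications}\label{sec:main}

We can now prove our main theorem.

\begin{theorem}\label{thm:main}
For every $n$-vertex undirected graph $G$ and every $k\ge0$, there is a $k$-certificate of $G$ whose edges and auxiliary data occupy $O((k+1)\cdot n\log^5 n)$ words. It can be constructed deterministically in polynomial time. Each query is answered in time linear in the size of the certificate and the query.
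\end{theorem}

\begin{proof}
If $k\ge n$, we store all of $G$. Otherwise, we use the parameters in~\eqref{eq:params} and the following construction.

\begin{tbox}
\textbf{Construction of $H$.} Start with no edges in $H$ and with the \emph{residual graph} $G_0:=G$. For $\Delta=n,n/2,\ldots,n/2^{L-1}$, repeat the following \emph{round} as long as $G_0$ has a vertex of degree more than $\Delta/2$.
\begin{enumerate}[label=$(\arabic*)$]
\item Apply Theorem~\ref{thm:cover} to $G_0$ to get $\cB$ and $Z$. Then apply Theorem~\ref{thm:link} to get $\Lambda$, the tracks, and the lists $A(v)$.
\item Add to $H$ the edges of the paths, and all edges of $G_0$ with an endpoint in $Z\cup\Lambda$.
\item For each vertex $v$ of $G_0$ and each track in $A(v)$, add to $H$ the edges from $v$ to its last $k+2$ neighbors in the core of that track, or to all of them if there are fewer.
\item Delete $Z$, $\Lambda$ and the paths from $G_0$.
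\end{enumerate}
\end{tbox}

\paragraph{Number of rounds.} When we start on a value of $\Delta$, the maximum degree of $G_0$ is at most $\Delta$. By Theorem~\ref{thm:cover}$(iii)$, each round at least halves the number of vertices of degree more than $\Delta/2$. So there are at most $L$ rounds for each $\Delta$, and at most $L^2$ in total. At the end, the maximum degree is at most $n/2^L<1$, so $G_0$ has no edges.

\paragraph{Correctness.} We verify the hypotheses of Lemma~\ref{lem:decode}. By Theorem~\ref{thm:link}$(ii)$, step~$(2)$ puts all frames of a round into $H$. These frames are vertex-disjoint, and step~$(4)$ deletes their vertices, so they are also disjoint from the frames of later rounds.

Take an edge of $G$, and consider the round in which it disappears from $G_0$. If it has an endpoint in $Z\cup\Lambda$, it is added to $H$. Otherwise it has an endpoint in a core, by Theorem~\ref{thm:link}$(iii)$. By Theorem~\ref{thm:link}$(iv)$, we can write it as $\{v,z\}$ with $z$ in the core of a track in $A(v)$. Then step~$(3)$ either adds this edge to $H$, or adds edges from $v$ to $k+2$ vertices that come after $z$ in that core. This is what Lemma~\ref{lem:decode} requires.

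\paragraph{Size.} The paths of all rounds have fewer than $n$ edges together. In one round, the number of edges with an endpoint in $Z\cup\Lambda$ is at most
\[
\Delta\cdot(|Z|+|\Lambda|)=O(f\cdot n\log^2 n)+O(\tau\cdot nL)=O((k+1)\cdot n\log^3 n),
\]
by Theorem~\ref{thm:cover}$(i)$, Theorem~\ref{thm:cover}$(ii)$ and Theorem~\ref{thm:link}$(i)$. Step~$(3)$ adds at most $(k+2)\cdot nL$ edges. Summing over at most $L^2$ rounds gives $O((k+1)\cdot n\log^5 n)$ edges. The auxiliary data describes the paths, guards, links, trees and tours, and it takes $O(fn)$ words.

\paragraph{Query time.} The decoder of Lemma~\ref{lem:decode} runs one depth-first search on $(H-F)\cup G'$ and computes at most one route for each track. Both take linear time.
\end{proof}

With $k=0$ and an empty $G'$, Theorem~\ref{thm:main} gives the subgraph promised in Section~\ref{sec:results}, which contains a DFS tree of a connected graph $G$ for every root.

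\subsection{One-Way Communication}\label{sec:oneway}

\begin{theorem}[Formalization of Result~\ref{res:oneway}]\label{thm:oneway}
Suppose that Alice holds a graph $G_A$ and Bob holds a graph $G_B$ on the same $n$ vertices, that $G_A\cup G_B$ is connected, and that Bob also holds a vertex $r$. There is a deterministic one-way protocol with $O(n\log^6 n)$ bits of communication in which Bob outputs a DFS tree of $G_A\cup G_B$ rooted at $r$. Every one-way protocol that succeeds with probability at least $2/3$ needs $\Omega(n\log n)$ bits.
\end{theorem}

\begin{proof}
Alice sends a $0$-certificate of $G_A$, and Bob queries it with $F=\emptyset$, $G'=G_B$ and root $r$. The bound follows from Theorem~\ref{thm:main}.

For the lower bound, give Alice a uniformly random spanning tree, and give Bob no edges and a fixed root. Bob has to output Alice's tree. Fix the randomness of the protocol so that it succeeds on at least $2/3$ of the $n^{n-2}$ trees. These trees must lead to different messages, so some message has $\Omega(n\log n)$ bits.
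\end{proof}

\subsection{Fault-Tolerant DFS}\label{sec:ft}

\begin{theorem}[Formalization of Result~\ref{res:ft}]\label{thm:ft}
For every $n$-vertex undirected graph and every $k\ge1$, there is a deterministic data structure of $O(kn\log^5 n)$ words that answers each query of Definition~\ref{def:cert} in time $O(kn\log^5 n+|V(G')|+|E(G')|)$. For $1\le k<n/2$, any such data structure needs $\Omega(kn)$ bits on some graph. This holds even if only vertices fail and nothing is inserted.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. The lower bound is the usual one for connectivity under vertex failures. Split the vertices into a set $U$ of size $k+1$ and a set $U'$ of size $n-k-1$, and consider all bipartite graphs between them.

For $u\in U$, let the $k$ vertices of $U\setminus\{u\}$ fail. What remains is a star centered at $u$ together with isolated vertices, so any spanning forest reveals all edges at $u$. The data structure thus determines the graph. It must have at least $(k+1)(n-k-1)=\Omega(kn)$ bits.
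\end{proof}

\appendix

\section{Basic Graph Theory Facts}\label{app:facts}

The facts of Section~\ref{sec:prelim} are standard, and we prove them for completeness.

\begin{proof}[Proof of Fact~\ref{fact:sep}]
Take a DFS tree of $Y$. Walk from the root to a leaf, always moving to a child with a largest subtree. No edge joins incomparable vertices, so each component left by deleting this path is a subtree hanging off the path. Such a subtree is no larger than the sibling subtree that the walk entered. It therefore has at most $|V(Y)|/2$ vertices.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:cds}]
We may assume that the graph is nonempty, so $\omega\ge1$. Each component contains the neighborhood of a vertex and so weighs at least $1$. This bounds the number of components.

We grow a set $D$ greedily. Let $U$ be the set of vertices with no neighbor in $D$, let $N(u)$ be the set of neighbors of $u$, and let $w$ be the weight function. We have
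\[
\sum_u w(u)\cdot|N(u)\cap U|=\sum_{v\in U}w(N(v))\ge|U|,
\]
so some vertex is adjacent to at least $|U|/\omega$ vertices of $U$. We add it to $D$. After at most $\omega\ln n+1\le\omega(1+\ln n)$ steps, $U$ is empty.

Now suppose that $D$ induces more than one connected piece inside some component. Since $D$ is dominating, two of these pieces are at distance at most three. Adding at most two vertices to $D$ merges them. Repeating this at most triples the size of $D$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:union}]
Let $\cT_1,\ldots,\cT_\tau$ and $\cT'_1,\ldots,\cT'_\tau$ be the trees of the two sets $S$ and $S'$. Add to $\cT_j$ the edges of $\cT'_j$ that do not have both ends in $S$. The resulting $\tau$ edge sets are disjoint. Each of them connects $S\cup S'$, because from any node of $S'$ we can follow $\cT'_j$ until we first reach $S$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:tour}]
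Pair up the nodes of odd degree in the first tree. Take the symmetric difference of the paths that join these pairs in the second tree, and add it to the first tree. The result is connected and spanning, and all of its degrees are even. It thus has an Euler tour.
\end{proof}

\end{document}
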